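\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}P}
\DeclareMathOperator{\Odd}{Odd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Th}{Th}

\begin{document}

\title[The Fixed Point Property of Products of Manifolds]{Spherical Homology Classes and the Fixed Point Property of Products of Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
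We determine which closed manifolds with finite fundamental group preserve the fixed point property (FPP) under Cartesian products. Let $Y$ be such a manifold with the FPP. We prove that $X\times Y$ has the FPP for every closed manifold $X$ with the FPP, whatever its fundamental group, if and only if no odd-dimensional sphere represents a nonzero class in $H_*(Y;\Q)$. As an application, the FPP survives multiplication by any homogeneous space of a Lie group, or any rationally elliptic manifold, that has the FPP. This answers a question of W.~Lin in all of its cases. We also show that a product of closed manifolds with finite fundamental groups can lose the FPP only if two factors carry spherical classes of the same odd degree.
\end{abstract}

\maketitle

\section{Introduction}

A space has the \emph{fixed point property (FPP)} when it admits no fixed-point-free continuous self-map. In 1930 Kuratowski asked the following question for compact locally connected spaces.

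\begin{question}[\cite{Kur30}]\label{que:Kuratowski}
If $X$ and $Y$ have the FPP, must $X\times Y$ have it?
\end{question}

The answer is negative. Counterexamples were found by Lopez \cite{Lop67} and Bredon \cite{Bre71} among polyhedra, and by Husseini \cite{Hus77} among closed manifolds; see \cite{Bro82} for the history. The positive results for closed manifolds concern special factors. Fadell \cite{Fad70a,Fad70b} treats products under restrictive hypotheses, including products of projective spaces over different division rings. Kwasik and Sun \cite{KS16} treat the powers of $\CP^2$. Lin \cite[Theorem~2]{Lin26} treats products of three exceptional flag manifolds, and asks about the general homogeneous case.

\begin{question}[{\cite[Question~1.8]{Lin26}}]\label{que:Lin}
Is the FPP preserved by squares and products of homogeneous spaces? Is this true at least for homogeneous spaces of compact Lie groups, or for real and complex flag manifolds?
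\end{question}

In this paper we find the exact condition on a factor with finite fundamental group under which Question~\ref{que:Kuratowski} always has a positive answer. A \emph{manifold} is closed, connected and smooth unless we say otherwise. To state the result, we put
\[
\Odd(Y)=\{k\text{ odd}:\text{the Hurewicz map }\pi_k(Y)\to H_k(Y;\Q)\text{ is nonzero}\}.
\]

\begin{mainthm}\label{mainthm:criterion}
Let $Y$ be a manifold with finite fundamental group that has the FPP. Then the following are equivalent:
\begin{enumerate}
\item $X\times Y$ has the FPP for every manifold $X$ with the FPP.
\item $X\times Y$ has the FPP for every simply connected manifold $X$ with the FPP.
\item $\Odd(Y)=\varnothing$.
\end{enumerate}
\end{mainthm}

There is no assumption on the fundamental group of $X$ in (1). Condition (3) holds, for instance, if the odd Betti numbers of $Y$ vanish. For several large classes of spaces, the FPP itself forces (3).

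\begin{mainthm}\label{mainthm:homogeneous}
Let $Y$ be a homogeneous space of a Lie group, a rationally elliptic manifold, or a manifold of dimension at most $4$ with finite fundamental group. If $Y$ has the FPP, then so does $X\times Y$ for every manifold $X$ with the FPP.
\end{mainthm}

Here a manifold is \emph{rationally elliptic} if $\pi_1$ is finite and $\bigoplus_{k\ge2}\pi_k\otimes\Q$ is finite-dimensional. Since the FPP passes to retracts, we obtain an affirmative answer to every case of Question~\ref{que:Lin}.

\begin{corollary}
A finite product of homogeneous spaces of Lie groups has the FPP if and only if each factor has it.
\end{corollary}

Together with \cite[Corollary~1.3]{Lin26}, this decides the FPP for all finite products of real, complex and quaternionic Grassmannians.

The proof of Theorem~\ref{mainthm:criterion} needs no classification of cohomology endomorphisms. Given a self-map $(f_1,f_2)$ of $X\times Y$, we try to solve $y=f_2(x,y)$ by iteration. In the absence of odd spherical classes, the iteration becomes stationary in rational cohomology. A deformation of the diagonal class then shows that the solution set behaves cohomologically as a nonzero multiple of the graph of a continuous map. Substituting this map into $f_1$ gives a self-map of $X$, to which the FPP of $X$ applies. For the converse, we construct manifolds with the FPP that have a given odd sphere as a retract away from one prime.

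When all fundamental groups are finite, the obstruction can be located degree by degree.

\begin{mainthm}\label{mainthm:disjoint}
Let $X_1,\ldots,X_r$ be manifolds with finite fundamental groups that have the FPP. If the sets $\Odd(X_i)$ are pairwise disjoint, then $X_1\times\cdots\times X_r$ has the FPP.
\end{mainthm}

No degree can be dropped from this hypothesis. For every $k\in\Odd(Y)$, the proof of Theorem~\ref{mainthm:criterion} gives a manifold $X$ with the FPP and $\Odd(X)=\{k\}$ such that $X\times Y$ lacks the FPP.

Theorem~\ref{mainthm:criterion} also shows that all powers of $Y$ have the FPP when (3) holds. For such $Y$ this settles the question on squares discussed in \cite{Bro82,KS16}; we do not decide that question for other manifolds. Our method also leaves the following open.

\begin{question}
Does (3) imply (1) in Theorem~\ref{mainthm:criterion} when $\pi_1(Y)$ is infinite?
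\end{question}

\subsection*{Organization of this paper} Section~\ref{sec:Pre} collects what we need from Nielsen theory and rational homotopy theory. Section~\ref{sec:families} studies the iteration of a family of self-maps. Section~\ref{sec:mainthm} proves Theorem~\ref{mainthm:criterion}. Section~\ref{sec:FPP} proves Theorems~\ref{mainthm:homogeneous} and~\ref{mainthm:disjoint}.

\section{Preliminaries}\label{sec:Pre}

Homology and cohomology have rational coefficients unless others are shown. A homology class is \emph{spherical} if it lies in the rational span of the Hurewicz image. The \emph{eventual image} and \emph{eventual kernel} of an endomorphism of a finite-dimensional vector space are the image and kernel of a sufficiently high power. We write $N(e)$ for the Nielsen number of a self-map $e$, and
\[
L_t(e)=\sum_j(-1)^jt^j\tr(e^*|H^j),\qquad L(e)=L_1(e).
\]
If $\widetilde Y\to Y$ is a regular covering with finite group $\Gamma$, then a class $\sigma\in H_*(\widetilde Y)$ vanishes in $H_*(Y)$ exactly when $\sum_{\gamma\in\Gamma}\gamma\sigma=0$.

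\subsection{Nielsen theory} Our reference is \cite{Jia83}. We use the homotopy invariance of $N$, the identity $N(ee')=N(e'e)$, and Wecken's theorem: on a manifold of dimension at least $3$, a map with $N(e)=0$ is homotopic to a fixed-point-free map.

\begin{lemma}\label{lemma:Wecken}
A manifold $X$ has the FPP if and only if $N(e)>0$ for every self-map $e$. If $\pi_1(X)$ is finite, this holds if and only if every self-map has a lift to the universal cover with nonzero Lefschetz number.
\end{lemma}

\begin{proof}
In dimension at least $3$, the first statement is Wecken's theorem. In dimensions $1$ and $2$, the only manifold with the FPP is $\R P^2$, since the others are $S^2$ or retract onto a circle. On $\R P^2$ we always have $L(e)=1$.

Let $\pi_1(X)$ be finite. A lift with nonzero Lefschetz number has a fixed point, which projects to a fixed point of $e$. Conversely, each Nielsen class is the projection of the fixed set of some lift $\tilde e$. Then $L(\tilde e)$ is the index of the class multiplied by the number of deck transformations commuting with $\tilde e$.
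\end{proof}

The next lemma is the rational form of the obstruction class of Fadell and Husseini \cite{FH81}.

\begin{lemma}\label{lemma:twisted}
Let $X$ be a manifold of dimension $d$ with diagonal $\Delta$. There are a local system $\mathcal B$ of rational vector spaces on $X\times X$ and a class
\[
U\in H^d(X\times X,X\times X\setminus\Delta;\mathcal B)
\]
with the following property. For every self-map $e$, the class $(\id,e)^*U\in H^d(X;(\id,e)^*\mathcal B)$ is zero if and only if $N(e)=0$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the local system whose stalk at $(x,x')$ has as a basis the homotopy classes of paths from $x$ to $x'$. Let $\mathcal B$ be its tensor product with the orientation system of the first factor. The Thom isomorphism identifies the relative group above with $H^0(\Delta;\mathcal E)$. Let $U$ correspond to the section given by constant paths.

We may assume that the graph of $e$ is transverse to $\Delta$. Up to sign, the Poincar\'e dual of $(\id,e)^*U$ is
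\[
\sum_{e(x)=x}\operatorname{ind}(e,x)[c_x]\in H_0(X;(\id,e)^*\mathcal E),
\]
where $c_x$ is the constant path. This vector space has as a basis the path components of the space of pairs consisting of a point $x$ and a path from $x$ to $e(x)$. Two fixed points give the same basis vector exactly when they are Nielsen equivalent.
\end{proof}

\subsection{Rational homotopy theory} We use Sullivan's correspondence between simply connected rational spaces of finite type and commutative differential graded algebras \cite{Sul77,FHT01}.

\begin{lemma}\label{lemma:Fitting}
Let $e$ be a self-map of a simply connected finite complex $Z$. There are a simply connected rational space $T$ and maps $s:T\to Z_\Q$ and $r:Z_\Q\to T$ with $rs\simeq\id$, such that $\im s_*$ is the eventual image of $e_*$ on $H_*(Z)$ and $\ker r_*$ is its eventual kernel.
\end{lemma}

\begin{proof}
Represent $e$ by an endomorphism $\phi$ of the minimal model $\mathcal A$ of $Z$. Each degree of $\mathcal A$ is finite-dimensional, so $\mathcal A=\mathcal C\oplus\mathcal K$, where $\mathcal C=\bigcap_j\im\phi^j$ is a differential subalgebra and $\mathcal K=\bigcup_j\ker\phi^j$ is a differential ideal. The map $e^*$ is bijective on $H(\mathcal C)$ and nilpotent on $H(\mathcal K)$. Let $T$, $r$ and $s$ realize $\mathcal C$, the inclusion $\mathcal C\to\mathcal A$ and the projection $\mathcal A\to\mathcal C$.
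\end{proof}

The following property of orbit maps is essentially known from the work of Gottlieb and Oprea; see \cite{Opr86}. We include a proof.

\begin{lemma}\label{lemma:orbit}
Let a path-connected topological monoid $\mathcal G$ act on a path-connected space $T$ with finite-dimensional cohomology, and let $\omega:\mathcal G\to T$ be an orbit map. Then every nonzero homogeneous primitive class in $\im\omega_*$ is spherical and has odd degree.
\end{lemma}

\begin{proof}
By the Milnor--Moore theorem \cite[Appendix]{MM65}, $H_*(\mathcal G)$ is the enveloping algebra $U\mathfrak g$ of $\mathfrak g=\pi_*(\mathcal G)\otimes\Q$. It acts on $H_*(T)$, and $\omega_*$ is the action on the class of a point. Thus $\mathfrak h=\mathfrak g\cap\ker\omega_*$ is a Lie subalgebra, and $\omega_*$ factors through the coalgebra $U\mathfrak g/(U\mathfrak g)\mathfrak h$. By the Poincar\'e--Birkhoff--Witt theorem, this is the graded symmetric coalgebra on $\mathfrak g/\mathfrak h$, whose primitives are $\mathfrak g/\mathfrak h$. A map of connected graded coalgebras that is injective on primitives is injective. Hence the primitives of $\im\omega_*$ are $\omega_*\mathfrak g$, and they are spherical.

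Suppose that $k$ is even and $\langle a,\omega_*z\rangle=1$ for some $z:S^k\to\mathcal G$ and $a\in H^k(T)$. Multiplying $j$ copies of $z$ and applying $\omega$ gives a map $(S^k)^j\to T$. It pulls $a$ back to the sum of the $j$ generators, whose $j$-th power is nonzero. So $a^j\ne0$ for all $j$, a contradiction.
\end{proof}

\section{Families of Self-maps}\label{sec:families}

In this section $Y$ is a manifold with finite fundamental group $\Gamma$ and $\Odd(Y)=\varnothing$, and $\widetilde Y$ is its universal cover. Let $P$ be a connected finite complex. We consider a map
\[
g:P\times\widetilde Y\to\widetilde Y,\qquad (x,y)\mapsto g_x(y),
\]
for which there is an endomorphism $\varphi$ of $\Gamma$ with
\begin{equation}\label{eq:equivariance}
g_x(\gamma y)=\varphi(\gamma)g_x(y).
\end{equation}
Fix $x_0\in P$ and $y_0\in\widetilde Y$. Write $g_0=g_{x_0}$, and define
\[
F_l:P^l\to\widetilde Y,\qquad F_l(x_1,\ldots,x_l)=g_{x_1}\circ\cdots\circ g_{x_l}(y_0).
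\]

\subsection{Stabilization}

\begin{lemma}\label{lemma:forget}
There is $b\ge1$ such that $(g_0^bF_l)_*$ vanishes in positive degrees for every $l\ge 1$.
\end{lemma}

\begin{proof}
Choose $b$ so that $\ker g_{0*}^b$ is the eventual kernel and $\varphi^b(\Gamma)=\varphi^{b+1}(\Gamma)$. Apply Lemma~\ref{lemma:Fitting} to $g_0$. We must show that $(rF_l)_*$ vanishes in positive degrees.

By obstruction theory, $g$ extends to a map $P\times\widetilde Y_\Q\to\widetilde Y_\Q$. The map $rg_0^ls$ is a homology equivalence of $T$, so it has a homotopy inverse $\kappa$. The maps $rg_{x_1}\cdots g_{x_l}s\kappa$ form a family in the monoid $\mathcal G$ of self-maps of $T$ homotopic to the identity. Evaluating at a point, we see that $rF_l$ factors up to homotopy through an orbit map $\mathcal G\to T$.

Suppose that $z\in H_k(P^l)$ has $(rF_l)_*z\ne0$, with $k>0$ minimal. By minimality, $(rF_l)_*z$ is primitive. By Lemma~\ref{lemma:orbit}, $k$ is odd and $\sigma=s_*r_*F_{l*}z\in H_k(\widetilde Y)$ is spherical. Since $\sigma-F_{l*}z\in\ker r_*=\ker g_{0*}^b$, we have
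\[
\sigma':=g_{0*}^b\sigma=(g_0^bF_l)_*z\ne0.
\]
By \eqref{eq:equivariance}, the map $\varphi^{b+l}(\gamma)g_0^bF_l$ is obtained from $g_0^bF_l$ by replacing $y_0$ with $\gamma y_0$. The two maps are therefore homotopic, and $\sigma'$ is fixed by $\varphi^{b+l}(\Gamma)=\varphi^b(\Gamma)$. Hence
\[
g_{0*}^b\sum_{\gamma\in\Gamma}\gamma\sigma=\sum_{\gamma\in\Gamma}\varphi^b(\gamma)\sigma'=|\Gamma|\sigma'\ne0.
\]
So $\sigma$ is nonzero in $H_k(Y)$, which contradicts $\Odd(Y)=\varnothing$.
\end{proof}

\begin{corollary}\label{cor:stable}
Put $m=b\dim Y$. Then $F_l^*a=F_m^*a\otimes1\otimes\cdots\otimes1$ for all $l\ge m$ and $a\in H^*(\widetilde Y)$.
\end{corollary}

\begin{proof}
A homogeneous class $z\in H_*(P)$ acts on $H_*(\widetilde Y)$ by $c\mapsto g_*(z\times c)$, and
\[
F_{l*}(z_1\times\cdots\times z_l)=z_1\cdots z_l[y_0].
\]
Let $D$ be the span of all such classes of positive degree, for all $l$. It is stable under the operators $z$. Those of degree zero are multiples of $g_{0*}$, and $g_{0*}^bD=0$. A product of $m$ operators either contains $b$ consecutive ones of degree zero or raises degrees by at least $\dim Y$. In both cases it kills $D$. Thus $F_{l*}(z_1\times\cdots\times z_l)=0$ whenever some $z_j$ with $j>m$ has positive degree. This is the dual of the assertion.
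\end{proof}

\subsection{The class of the fixed set} Write $R=H^*(P)$ and $A=H^*(\widetilde Y)$. Orient $\widetilde Y$ and let $\delta\in A\otimes A$ be the class of the diagonal. Let $\lambda\in R\otimes A$ be its pullback along $(x,y)\mapsto(y,g_x(y))$. This is the class underlying Dold's fixed point transfer \cite{Dol76}. It has degree $\dim Y$, and its component in $R^0\otimes A^{\dim Y}$ is $\pm L(g_0)$ times the orientation class.

\begin{proposition}\label{prop:graph}
Define $\xi:P\to\widetilde Y$ by $\xi(x)=g_x^m(y_0)$. Then
\[
(1\otimes a)\lambda=(\xi^*a\otimes1)\lambda\qquad\text{for all }a\in A.
\]
\end{proposition}

\begin{proof}
Let $\Phi$ be the $R$-algebra endomorphism of $R\otimes A$ induced by $(x,y)\mapsto(x,g_x(y))$. Adjoin a variable $t$ of degree zero. Let $\Phi_t$ be $\Phi$ followed by the map that multiplies $R[t]\otimes A^j$ by $t^j$. This is a graded $R[t]$-algebra endomorphism of $R[t]\otimes A$. Let $\lambda_t$ be the image of $\delta$ under the algebra homomorphism
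\[
A\otimes A\to R[t]\otimes A,\qquad a\otimes a'\mapsto a\,\Phi_t(a').
\]
Then $\lambda_1=\lambda$. Since $(a\otimes1)\delta=(1\otimes a)\delta$, we have $c\lambda_t=\Phi_t(c)\lambda_t$ for $c\in A$, and by linearity for all $c\in R[t]\otimes A$.

Let $\epsilon:R[t]\otimes A\to R[t]$ be the augmentation. The map $\Phi_t$ fixes $R[t]$, and $\Phi_t(c)-\epsilon\Phi_t(c)$ is always divisible by $t$. By induction, $\Phi_t^l(c)-\epsilon\Phi_t^l(c)$ is divisible by $t^l$. Therefore
\begin{equation}\label{eq:adic}
a\lambda_t=\Phi_t^l(a)\lambda_t\equiv\epsilon\Phi_t^l(a)\,\lambda_t\pmod{t^l}.
\end{equation}
If $F_l^*a=\sum r_1\otimes\cdots\otimes r_l$ with homogeneous $r_j$, then
\[
\epsilon\Phi_t^l(a)=\sum t^{|r_2|+2|r_3|+\cdots+(l-1)|r_l|}\,r_1\cdots r_l.
\]
By Corollary~\ref{cor:stable}, this polynomial is independent of $l\ge m$. Letting $l$ grow in \eqref{eq:adic}, we get the polynomial identity $a\lambda_t=\epsilon\Phi_t^m(a)\lambda_t$. At $t=1$, the class $\epsilon\Phi_t^m(a)$ becomes $\xi^*a$.
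\end{proof}

\section{Proof of Theorem~\ref{mainthm:criterion}}\label{sec:mainthm}

The implication (1) $\Rightarrow$ (2) is trivial. The implication (3) $\Rightarrow$ (1) will follow from Proposition~\ref{prop:graph}. For (2) $\Rightarrow$ (3) we need the following supply of manifolds.

\subsection{Test manifolds}

\begin{proposition}\label{prop:test}
Let $k\ge3$ be odd and let $p$ be an odd prime. There is a simply connected manifold $M$ with the FPP and $\Odd(M)=\{k\}$, together with maps $S^k\to M\to S^k$ whose composite has degree a power of $p$.
\end{proposition}

Fix an odd integer $n\ge k+2p$. The manifold $M$ will have dimension $2n$. We prepare a sphere bundle, a cohomology ring and a realization lemma.

Let $\eta$ be the Hopf line bundle over $\CP^\infty$ and $x=c_1(\eta)$. Write $\Th_j(w)$ for the Thom space of $\eta^{\otimes w}\oplus\R^{k-2}$ over $\CP^j$. It has one cell in each of the dimensions $k,k+2,\ldots,k+2j$, besides the base point.

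\begin{lemma}\label{lemma:bundle}
For every $j$ there are $w$ prime to $p$ and a map $\Th_j(w)\to S^k$ whose degree on the bottom cell is a power of $p$.
\end{lemma}

\begin{proof}
The case $j=0$ is clear. Given such a map on $\Th_{j-1}(w)$, the obstruction $o$ to extending it lies in the finite group $\pi_{k+2j-1}(S^k)$. Let $c$ be the part of the order of $o$ prime to $p$. Raising homogeneous coordinates to the $c$-th power induces a map
\[
(\Th_j(cw),\Th_{j-1}(cw))\to(\Th_j(w),\Th_{j-1}(w))
\]
of degree $1$ on the bottom cell and $c^j$ on the top cell. After precomposing with it, the obstruction is $c^jo$, which has $p$-power order. The localization of $S^k$ at $p$ is an H-space, so a self-map of degree $p^e$ multiplies its $p$-primary homotopy groups by $p^e$. Composing with such a map kills the obstruction.
\end{proof}

For $\rho\in\{3,4\}$, let $S=\Lambda(u_1,u_2,u_3)\otimes\Q[y_1,\ldots,y_\rho]$ with $|u_i|=k$ and $|y_i|=2$. Define a linear form $\int$ on $S$ by
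\[
\int y_i^n=2^i,\qquad \int u_2u_3y_1^{n-k}=\int u_3u_1y_2^{n-k}=\int u_1u_2y_3^{n-k}=1,
\]
and by zero on all other monomials. Let $B$ be the quotient of $S$ by the radical of the pairing $(a,a')\mapsto\int aa'$. It is a Poincar\'e duality algebra of dimension $2n$. The elements $y_i$ and $u_i$ are bases of $B^2$ and $B^k$. The $y_i^2$ are linearly independent, and so are the $u_iu_j$ with $i<j$. We have $u_1u_2u_3=0$, and $y_iy_j=0$ for $i\ne j$.

Passing from $\rho=3$ to $\rho=4$ adds exactly the basis elements $y_4,\ldots,y_4^{n-1}$. We may therefore choose $\rho$ so that $B$ has nonzero Euler characteristic.

\begin{lemma}\label{lemma:algebra}
\begin{enumerate}
\item A graded endomorphism $\psi$ of $B$ either vanishes on $B^2$, or acts on each $B^j$ by $s^j$ for a single $s\in\Q^\times$.
\item For $i\in\{1,2,3\}$, with indices read modulo $3$, there is a homomorphism $\epsilon_i:B\to\Lambda(u)\otimes\Q[x]/(x^p)$ sending $u_i$ to $u$, $y_{i+1}$ to $x$, and the other generators to zero.
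\end{enumerate}
\end{lemma}

\begin{proof}
(1). For $0\ne v=\sum t_iy_i$ we have $\int v^n=\sum2^it_i^n\ne0$, since the nonzero terms have distinct $2$-adic valuations. So if $\psi$ is nonzero on $B^2$, it multiplies $B^{2n}$ by some $d\ne0$, and it is bijective by duality.

The relations $y_iy_j=0$ force the $\psi(y_i)$ to have disjoint supports. Thus $\psi(y_i)=t_iy_{\sigma(i)}$ for a permutation $\sigma$, and $2^{\sigma(i)}t_i^n=2^id$. The integers $\sigma(i)-i\in[-3,3]$ are then congruent modulo $n\ge9$, and their sum is zero. So $\sigma=\id$. As $n$ is odd, all $t_i$ equal one number $t$, and $d=t^n$.

For $z\in\Lambda^2B^k$ we now get $\int\psi(z)y_i^{n-k}=t^k\int zy_i^{n-k}$, so $\psi(z)=t^kz$. Thus $\psi$ preserves every plane in the three-dimensional space $B^k$, and it acts there as a scalar $a$ with $a^2=t^k$. Take $s=at^{-(k-1)/2}$, so that $s^2=t$ and $s^k=a$.

(2). Put $y=y_{i+1}$ and let $0\le j<p$. Up to sign, the coefficients of $y^j$ and $u_iy^j$ in an element of $S$ are its pairings with $u_iu_{i+2}y^{n-k-j}$ and $u_{i+2}y^{n-k-j}$. Hence they vanish on the radical.
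\end{proof}

The next lemma is a relative version of Sullivan's realization theorem \cite[Theorem~13.2]{Sul77}, and we follow his proof.

\begin{lemma}\label{lemma:surgery}
Let $V$ be a simply connected CW complex with $H^*(V)\cong B$, and let $K$ be a finite disjoint union of manifolds of dimension less than $n$. Then every map $K\to V$ factors as $K\to M\xrightarrow{e}V$, where $M$ is a simply connected manifold of dimension $2n$ and $e$ is a rational homology equivalence.
\end{lemma}

\begin{proof}
Framed bordism agrees rationally with homology, so some framed $2n$-manifold maps to $V$ with nonzero fundamental class. Embed $K$ in $\R^{2n}$ with closed tubular neighborhood $W$. Add the framed manifold $\partial(W\times[0,1])$, mapped to $V$ through its retraction onto $K$. This gives a factorization $K\subset M\xrightarrow{e}V$ with $M$ framed, possibly disconnected, and $e_*[M]\ne0$. By duality in $B$, the map $e_*$ is onto.

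We perform framed surgeries on spheres of dimension at most $n$. By general position they can be chosen to avoid $K$, so all these properties persist. We first make $M$ connected and simply connected.

Suppose that $i\le n$ is the least degree in which $\ker e_*\ne0$. By the rational relative Hurewicz theorem, some $\alpha\in\pi_{i+1}(e)$ gives a nonzero element of this kernel. It determines a regular homotopy class of framed immersions of $S^i$, and surgery on $\alpha$ is possible if the class contains an embedding \cite[Theorem~1.1]{Wal99}.

For $i<n$ an embedding always exists. The surgery lowers the $i$-th Betti number by one and preserves the lower ones. For $i=n$, the obstruction is the self-intersection number $\mu(\alpha)\in\Z/2$; see \cite[Theorem~5.2]{Wal99}. Since $n$ is odd, $\mu(2\alpha)=2\mu(\alpha)+\alpha\cdot\alpha=0$, so we can do surgery on $2\alpha$. This class has a rational dual, so the surgery lowers the $n$-th Betti number by two and preserves the lower ones.

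After finitely many steps, $e_*$ is bijective in degrees at most $n$. By duality, it is bijective in all degrees.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
\textbf{Step 1.} The construction.

Take $w$ from Lemma~\ref{lemma:bundle} with $j=n$. Let $E\to\CP^\infty$ be the fiberwise one-point compactification of $\eta^{\otimes w}\oplus\R^{k-2}$. Let $u\in H^k(E;\Z)$ be the pullback of the Thom class. Modulo $p$, the first Steenrod power satisfies
\begin{equation}\label{eq:Steenrod}
\mathcal P^1u=(wx)^{p-1}u=x^{p-1}u.
\end{equation}
Let $Z$ be the fiber product of three copies of $E$. Then $H^*(Z)=\Q[x]\otimes\Lambda(u_1,u_2,u_3)$, so $Z_\Q$ is a product of Eilenberg--MacLane spaces. Let $K_i$ be a copy of $E|_{\CP^{p-1}}$. Map it to the $i$-th coordinate of $Z$, with the other two coordinates at infinity. The class $u_j$ restricts to $u$ on $K_i$ if $j=i$, and to zero otherwise.

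Let $V_0$ be the formal rational space with cohomology $B$. Map it to $Z_\Q$ by $x\mapsto y_1+y_2+y_3$ and $u_i\mapsto u_i$, and let $V$ be a CW model of the homotopy pullback of $V_0\to Z_\Q\leftarrow Z$. The map $\pi_2(V_0)\to\pi_2(Z_\Q)$ is onto. By the exact homotopy sequence of the pullback, $V$ is simply connected and $V\to V_0$ is a rational equivalence.

The space $K_i$ is rationally $\CP^{p-1}\times S^k$, hence formal. So $\epsilon_i$ is realized by a map $K_i\to V_0$. The two resulting maps $K_i\to Z_\Q$ agree in cohomology, so they are homotopic and give a map $K_i\to V$. Lemma~\ref{lemma:surgery} now provides a simply connected manifold $M$ with $H^*(M)=B$, and factorizations up to homotopy
\[
K_i\xrightarrow{\iota_i}M\longrightarrow Z.
\]
We also write $x$ and $u_i$ for the integral classes pulled back from $Z$ to $M$.

Since $\dim M=2n$, the first coordinate $M\to E$ deforms into $E|_{\CP^n}$. Lemma~\ref{lemma:bundle} then gives a map $M\to S^k$ whose degree on a fiber of $K_1$ is a power of $p$. In particular $k\in\Odd(M)$. Spherical classes annihilate decomposables, so $\Odd(M)=\{k\}$.

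\textbf{Step 2.} Every self-map $f$ of $M$ has $L(f)\ne0$.

Suppose that $f^*$ acts on $B^j$ by $s^j$ with $s\ne0$. Then $s^2$ is an eigenvalue of an integer matrix, so $s\in\Z$. We have $L(f)=\sum_j(-s)^j\dim B^j$. This is positive for $s=-1$, equals $\chi(M)\ne0$ for $s=1$, and is $1$ modulo $s$ otherwise.

In the remaining case of Lemma~\ref{lemma:algebra}, $f^*$ vanishes on $B^2$. Then $f^*x=0$ integrally, because $H^2(M;\Z)$ is torsion-free. Write $f^*u_i=\sum_ja_{ij}u_j$ in $B$. Then $\iota_j^*f^*u_i=a_{ij}u$ in $H^k(K_j;\Z)=\Z u$, so $a_{ij}\in\Z$. By \eqref{eq:Steenrod},
\[
a_{ij}x^{p-1}u=\mathcal P^1\iota_j^*f^*u_i=\iota_j^*f^*(x^{p-1}u_i)=0\quad\text{in }H^*(K_j;\mathbb F_p).
\]
Thus $p$ divides the matrix $a=(a_{ij})$. The image of $f^*$ lies in the subalgebra generated by the $u_i$, so
\[
L(f)=1-\tr a+\tr\Lambda^2a\equiv1\pmod p.\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem~\ref{mainthm:criterion}}

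\textbf{Statement 1.} (3) $\Rightarrow$ (1).

\begin{proof}
Suppose that $X$ has the FPP and that $f=(f_1,f_2):X\times Y\to X\times Y$ has no fixed point. Let $\varpi:\widetilde Y\to Y$ be the universal covering. Let $q:P\to X$ be the finite covering that corresponds to the kernel of the homomorphism $\pi_1(X)\to\pi_1(Y)$ induced by $f_2$. Then $f_2\circ(q\times\varpi)$ lifts to a map
\[
g:P\times\widetilde Y\to\widetilde Y,
\]
which satisfies \eqref{eq:equivariance} by uniqueness of lifts. The map $g_0$ is a lift of a self-map of $Y$. By Lemma~\ref{lemma:Wecken}, we may compose $g$ with a deck transformation so that $L(g_0)\ne0$.

Take $m$, $\xi$ and $\lambda$ from Section~\ref{sec:families}. Define
\[
\bar\xi(x)=f_2(x,\cdot)^m(\varpi y_0),\qquad e(x)=f_1(x,\bar\xi(x)).
\]
Then $e$ is a self-map of $X$, and $\varpi\xi=\bar\xi q$. Put
\[
\Psi:P\times\widetilde Y\to X\times X,\qquad\Psi(x,y)=(qx,f_1(qx,\varpi y)).
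\]
The graph $j=(\id,\xi):P\to P\times\widetilde Y$ satisfies $\Psi j=(\id,e)q$.

Let $\mu=\Psi^*U$, with $U$ from Lemma~\ref{lemma:twisted}. The class $\mu$ is supported on $\Psi^{-1}(\Delta)$, and $\lambda$ is supported on the set where $g_x(y)=y$. A common point of these closed sets would project to a fixed point of $f$. Hence $\mu\lambda=0$.

Since $\widetilde Y$ is simply connected, $\Psi^*\mathcal B$ is the pullback of the local system $\mathcal L=j^*\Psi^*\mathcal B$ on $P$. The K\"unneth formula gives
\[
H^*(P\times\widetilde Y;\Psi^*\mathcal B)=H^*(P;\mathcal L)\otimes A.
\]
Write $\mu=\sum c_i\otimes a_i$. By Proposition~\ref{prop:graph},
\[
0=\mu\lambda=\Big(\sum c_i\,\xi^*a_i\otimes1\Big)\lambda=(j^*\mu\otimes1)\lambda.
\]
The component of this identity in $H^*(P;\mathcal L)\otimes A^{\dim Y}$ says that $L(g_0)\,j^*\mu=0$. Therefore $q^*(\id,e)^*U=j^*\mu=0$. The transfer shows that $q^*$ is injective for local systems of rational vector spaces. So $N(e)=0$ by Lemma~\ref{lemma:twisted}, which contradicts Lemma~\ref{lemma:Wecken}.
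\end{proof}

\textbf{Statement 2.} (2) $\Rightarrow$ (3).

\begin{proof}
We combine coprime degrees to make an odd sphere a homotopy retract of the product. This idea comes from Bredon's examples \cite{Bre71}.

Suppose that $k\in\Odd(Y)$. Then $k\ge3$, since $\pi_1(Y)$ is finite. As $k$ is odd, every class in $H^k(Y;\Z)$ has a nonzero multiple that is pulled back from $S^k$ \cite[Chapter~V]{Ser53}. So there are maps $\alpha':S^k\to Y$ and $\beta':Y\to S^k$ with $d=\deg\beta'\alpha'\ne0$. Choose an odd prime $p\nmid d$. Take $M$ from Proposition~\ref{prop:test}, with maps $\alpha:S^k\to M$ and $\beta:M\to S^k$ such that $\deg\beta\alpha=p^e$.

The map $S^k\times S^k\to S^k$ given by $(v,v')\mapsto v-2\langle v,v'\rangle v'$ has bidegree $(-1,\pm2)$. Let $r:M\times Y\to S^k$ be its composite with $\beta\times\beta'$. Let $s=(c\alpha,c'\alpha'):S^k\to M\times Y$, where $c,c'\in\Z$. Then $\deg rs=-cp^e\pm2c'd$, which equals $1$ for suitable $c$ and $c'$. Hence
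\[
N(sr)=N(rs)=N(\id_{S^k})=0.
\]
By Lemma~\ref{lemma:Wecken}, $M\times Y$ does not have the FPP.
\end{proof}

\section{Fixed Point Property}\label{sec:FPP}

\subsection{Homogeneous spaces and elliptic manifolds} The structure of compact homogeneous spaces with nonzero Euler characteristic is known; see \cite{Mos05}. We include a short proof of what we need.

\begin{lemma}\label{lemma:homogeneous}
If a homogeneous space $Y=G/H$ of a Lie group has the FPP, then $Y$ is a closed manifold with finite fundamental group, and its odd Betti numbers vanish.
\end{lemma}

\begin{proof}
The space $Y$ is connected, so we may take $G$ connected. It is compact, since otherwise it retracts onto a closed ray. Also $\chi(Y)\ne0$, since otherwise it carries a nowhere vanishing vector field.

Let $H'$ be the normalizer in $G$ of the Lie algebra $\mathfrak h$ of $H$. The fiber $H'/H$ of $Y\to G/H'$ is a compact quotient of the Lie group $H'/H^0$ by a discrete subgroup, so it is parallelizable. As $\chi(Y)\ne0$, it is finite. Thus $Y$ is a finite cover of the compact orbit $\mathcal O=G/H'$ of $\mathfrak h$ in a Grassmannian of $\mathfrak g$.

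The commutator subgroup $G'$ of $\operatorname{Ad}(G)$ is the identity component of a real algebraic group \cite[Corollary~7.9]{Bor91}. So its orbits are semialgebraic, and the boundary of an orbit is a union of orbits of smaller dimension. Since $G'$ is normal, its orbits in $\mathcal O$ all have the same dimension, and hence they are closed. It follows that $\mathcal O$ fibers over the torus $G/[G,G]H'$. This torus is a point, because $\chi(\mathcal O)\ne0$.

So $G'$ is transitive on $\mathcal O$, and its stabilizers have finitely many components. By Montgomery's theorem \cite{Mon50}, a connected Lie group acting transitively on a compact manifold with such stabilizers has a transitive compact subgroup. Thus $\mathcal O=C/C'$ with $C$ compact and connected. Since $\chi(\mathcal O)\ne0$, the subgroup $C'$ has maximal rank \cite{HoS41}. Then $C/(C')^0$ is simply connected and has cohomology only in even degrees \cite{Bor53}. It is the universal cover of $Y$.
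\end{proof}

\subsection*{Proof of Theorem~\ref{mainthm:homogeneous}} By Theorem~\ref{mainthm:criterion}, it suffices to show that $Y$ is a manifold with finite fundamental group and no odd cohomology. For homogeneous spaces, this is Lemma~\ref{lemma:homogeneous}. In the other two cases the FPP gives $\chi(\widetilde Y)\ne0$. A simply connected rationally elliptic manifold with nonzero Euler characteristic has no odd cohomology \cite{Hal77}. A simply connected manifold of dimension at most $4$ with nonzero Euler characteristic has none by Poincar\'e duality.\hfill$\Box$

\subsection{Factors with odd spherical classes} Let $X_1,\ldots,X_r$ be manifolds with finite fundamental groups $\Gamma_i$. Let $h$ be a lift to $\prod\widetilde X_i$ of a self-map of $\prod X_i$. Restricting the $i$-th coordinate $h_i$ of $h$ to the $j$-th axis gives $h_{ij}:\widetilde X_j\to\widetilde X_i$.

A \emph{path} of length $l$ from $i_l$ to $i_0$ is a sequence $\pi=(i_0,\ldots,i_l)$, and we put
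\[
h_\pi=h_{i_0i_1}\circ\cdots\circ h_{i_{l-1}i_l}.
\]
It is a \emph{loop at $i_0$} if $i_0=i_l$ and $l\ge1$. A loop is \emph{primitive} if it is not a repetition of a shorter one.

\begin{proposition}\label{prop:formula}
As formal power series,
\[
L_t(h)=\prod_wL_{t^{|w|}}(h_w),
\]
where $w$ runs through the primitive loops up to rotation and $|w|$ is the length.
\end{proposition}

\begin{proof}
Let $\Lambda Z_i\to H^*(\widetilde X_i)$ be the bigraded model of Halperin and Stasheff \cite[\S\,3]{HaS79}. Besides the degree it has a weight grading. The weight is preserved by the differential, is positive on generators, has finite-dimensional pieces, and agrees with the degree on cohomology.

The map $h^*$ lifts to an endomorphism of $\bigotimes\Lambda Z_i$ that preserves both gradings. Its linear part is a block matrix $T$ on $Z=\bigoplus Z_i$. The product $T_w$ of the blocks along $w$ is the linear part of a lift of $h_w^*$. The Hopf trace formula in each weight, with the filtration by word length, gives
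\[
L_t(h)=\prod_{a,b}\det(1-t^bT\,|\,Z^{a,b})^{(-1)^{a+1}},
\]
where $a$ is the degree and $b$ the weight. The same formula holds for $h_w$ and $T_w$.

It remains to use Amitsur's identity $\det(1-tT)=\prod_w\det(1-t^{|w|}T_w)$ from \cite{Ami80}. After taking logarithms, it reduces to the expansion $\tr T^l=\sum_{|w|\text{ divides }l}|w|\tr T_w^{l/|w|}$.
\end{proof}

Define maps by $G_{i,0}=\id_{\widetilde X_i}$ and $G_{i,l+1}=h_i\circ\prod_jG_{j,l}$. The domain of $G_{i,l}$ is a product with one factor $\widetilde X_j$ for each path $\pi$ of length $l$ from some $j$ to $i$. The restriction of $G_{i,l}$ to that factor is homotopic to $h_\pi$.

Since $G_{i,l}$ covers a map of the quotients, a deck transformation $\delta\in\Gamma_j$ of the factor $\pi$ satisfies $G_{i,l}\delta=\theta_\pi(\delta)G_{i,l}$ for a homomorphism $\theta_\pi:\Gamma_j\to\Gamma_i$. Restricting to the axes gives
\begin{equation}\label{eq:theta}
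\theta_\pi(\delta)h_\pi\simeq h_\pi\delta,\qquad\theta_\pi(\delta)h_{\pi'}\simeq h_{\pi'}
\end{equation}
for every other path $\pi'$ of length $l$ to $i$.

We call a primitive loop $v$ \emph{live} if $h_{v*}$ is not nilpotent on reduced homology. The $l$-th powers of two lifts of one map differ by a deck transformation, so the two lifts have eventual images of the same dimension. In particular, liveness does not depend on the lift $h$.

\begin{lemma}\label{lemma:finite}
If the sets $\Odd(X_i)$ are pairwise disjoint, there are only finitely many live loops.
\end{lemma}

\begin{proof}
For a live loop $v$ at $i$, let $k(v)$ be the least positive degree in which $h_{v*}$ is not nilpotent. It is invariant under rotation. The mapping telescope of $h_v$ is simply connected, and its first nonzero reduced homology group has degree $k(v)$. By the rational Hurewicz theorem, there is a map $S^{k(v)}\to\widetilde X_i$ whose homology class $\sigma_v$ is killed by no power of $h_{v*}$.

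Let $v_1,\ldots,v_s$ be distinct live loops at $i$. Repeating them to a common length $l$ gives distinct paths $\pi_1,\ldots,\pi_s$. Put $\tau_a=h_{\pi_a*}\sigma_{v_a}\ne0$.

Suppose that all $k(v_a)$ equal one even number $k$. Choose $c\in H^k(\widetilde X_i)$ that is nonzero on every $\tau_a$. The map $G_{i,l}$ gives a map $(S^k)^s\to\widetilde X_i$ that pulls $c^s$ back to a nonzero class. So $sk\le\dim X_i$.

Suppose instead that every $k(v_a)$ is odd and lies outside $\Odd(X_i)$. Then $\sum_{\delta\in\Gamma_i}\delta\sigma_{v_a}=0$. By \eqref{eq:theta}, the group $\im\theta_{\pi_a}$ moves $\tau_a$, while $\im\theta_{\pi_b}$ fixes $\tau_a$ for $b\ne a$. So $s$ is at most the number of subgroups of $\Gamma_i$.

It follows that, apart from finitely many loops and their rotations, a live loop $v$ has $k(v)\in\Odd(X_i)$ for every index $i$ that it visits. Such a loop visits only one index, so it has length one.
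\end{proof}

\subsection*{Proof of Theorem~\ref{mainthm:disjoint}} By Proposition~\ref{prop:formula} and Lemma~\ref{lemma:finite}, every lift $h$ of a given self-map satisfies
\[
L(h)=\prod_wL(h_w),
\]
a finite product over the live loops up to rotation. We show that changing the lift can make any one factor nonzero while preserving the others. Doing this for each factor in turn gives a lift with $L(h)\ne0$, and Lemma~\ref{lemma:Wecken} completes the proof.

Fix a live loop $w$ at $i$. Since $X_i$ has the FPP, there is $\delta\in\Gamma_i$ with $L(\delta h_w)\ne0$. For a live loop $v$, let $U_v$ be the eventual image of $h_{v*}$. The successive maps in the composite $h_v$ carry $U_v$ isomorphically through the spaces $U_{v'}$, where $v'$ runs through the rotations of $v$. These rotations are distinct, because $v$ is primitive.

Choose a common multiple $l$ of the lengths of all live loops, so large that $U_v=\im h_{v*}^{l/|v|}$ for each of them. Let $\pi$ be the repetition of $w$ of length $l$, and put $\gamma=\theta_\pi(\delta)\in\Gamma_i$. By \eqref{eq:theta}, $\gamma$ preserves $U_w$ and acts trivially on $U_v$ for every other live loop $v$ at $i$.

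Consider the new lift $\gamma h$. If $v$ is not a rotation of $w$, then $(\gamma h)_v$ agrees with $h_v$ on $U_v$. The map $(\gamma h)_w$ agrees with $\gamma h_w$ on $U_w$. By the equality of dimensions noted before Lemma~\ref{lemma:finite}, any lift of the map underlying $h_v$ that sends $U_v$ onto itself has $U_v$ as its eventual image. Its Lefschetz number is therefore computed on $U_v$. So the factors other than that of $w$ are unchanged.

Finally, define $\delta_j\in\Gamma_i$ by $\delta_0=\delta$ and $h_w\delta_j=\delta_{j+1}h_w$. Then
\[
L(\delta_jh_w)=L(h_w\delta_j)=L(\delta_{j+1}h_w).
\]
For $j=l/|w|$ we have $\delta_jh_\pi=h_\pi\delta\simeq\gamma h_\pi$, so $\delta_j$ and $\gamma$ agree on $U_w$. Hence $L((\gamma h)_w)=L(\delta_jh_w)=L(\delta h_w)\ne0$.\hfill$\Box$

\end{document}
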